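\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ov}{\overline}

\begin{document}

\title[The weighted sixth moment of zeta]{A short proof of the Darses--Najnudel formula for the weighted sixth moment of zeta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darses and Najnudel expressed a weighted sixth moment of the Riemann zeta function as a double integral of three Eisenstein series, plus five explicit remainders. We give a short self-contained proof of this theorem and of their formula for the $2k$th moment. Their estimates for the remainders rest on the fourth moment of $\zeta$. We replace this input by one integration by parts, which also improves four of the five bounds. The exact formulas follow from Fourier inversion and one residue, without the period function of Bettin and Conrey and without analytic continuation of multiple integrals.
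\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $d(n)$ be the number of divisors of $n$. We are concerned with the Eisenstein series and the auto-correlation function
\begin{align*}
S_0(z) &= \sum_{n\ge1}d(n)e^{2\pi inz}, \qquad \Im z>0,\\
A(z) &= \int_0^\infty \phi(xz)\phi(x)\,dx, \qquad \Re z>0, \qquad\text{where}\quad \phi(z)=\frac1{e^z-1}-\frac1z,
\end{align*}
and with the weighted moments
\[
M_{2k}(\delta)=\int_{-\infty}^\infty\left|\zeta\left(\frac12+it\right)\right|^{2k}\frac{e^{k(\pi-\delta)t}}{\cosh(\pi t)^k}\,dt .
\]
The function $A$ continues analytically to $\CC'=\CC\setminus(-\infty,0]$ (Lemma \ref{mellin}). Darses and Najnudel \cite{DN24} found the two formulas below.

\begin{theo}[Darses and Najnudel]\label{general}
Let $k\ge1$ be an integer and $0<\delta<\pi$. Then
\[
M_{2k}(\delta)=2\,\frac{e^{ik\frac{\delta-\pi}2}}{\pi^{k-1}}\int_{(0,\infty)^k}\prod_{j=1}^kA(-u_je^{i\delta})\ \delta_1(u_1\cdots u_k)\,du_1\cdots du_k,
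\]
where $\delta_1(u_1\cdots u_k)$ stands for the limit of $\varepsilon^{-1}\mathbf 1_{1\le u_1\cdots u_k\le1+\varepsilon}$ as $\varepsilon\to0^+$.
\end{theo}

The second formula is their main theorem, which we state with sharper estimates. For $u>0$, and with $\gamma$ denoting Euler's constant, put
\[
S(u)=\frac{2\pi i\,e^{-i\delta}}{u}\,S_0\left(-\frac{e^{-i\delta}}u\right),\qquad
R(u)=-A(ue^{i\delta})+\log\frac{2\pi}u-\gamma+\frac{i\pi}2-i\delta .
\]

\begin{theo}[Darses and Najnudel, sharpened]\label{sixth}
Let $0<\delta<\pi/2$. Then
\begin{align*}
M_6(\delta)={}&96\pi\,\Re\int_1^\infty\!\!\int_1^\infty e^{i\frac\delta2}S_0(e^{i\delta}u)S_0(e^{i\delta}v)S_0(-e^{-i\delta}uv)\,du\,dv\\
&-\frac{12}{\pi^2}\,\Re\Bigl(ie^{i\frac\delta2}\sum_{j=1}^5R_j(\delta)\Bigr).
\end{align*}
The remainders and their bounds for small $\delta$ are
\begin{align*}
R_1(\delta)&=2\int_0^1\!\!\int_0^1S(u)R(v)\ov{S(uv)}\,du\,dv\ \ll\ \delta^{-1}\log^3(\delta^{-1}),\\
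R_2(\delta)&=\int_0^1\!\!\int_0^1S(u)S(v)\ov{R(uv)}\,du\,dv\ \ll\ \delta^{-1}\log^3(\delta^{-1}),\\
R_3(\delta)&=\int_0^1\!\!\int_0^1R(u)R(v)\ov{S(uv)}\,du\,dv\ \ll\ \log^2(\delta^{-1}),\\
R_4(\delta)&=2\int_0^1\!\!\int_0^1R(u)S(v)\ov{R(uv)}\,du\,dv\ \ll\ \log^2(\delta^{-1}),\\
R_5(\delta)&=\int_0^1\!\!\int_0^1R(u)R(v)\ov{R(uv)}\,du\,dv\ \ll\ 1.
\end{align*}
\end{theo}

The same proof covers the two lower moments.

\begin{theo}[Titchmarsh \cite{Tit28}, in the form of \cite{DN24}]\label{lower}
Let $0<\delta<\pi/2$. Then
\begin{align*}
M_2(\delta)&=4\pi e^{i\frac\delta2}S_0(e^{i\delta})+2ie^{-i\frac\delta2}\,\ov{R(1)},\\
M_4(\delta)&=16\pi\int_1^\infty|S_0(e^{i\delta}u)|^2\,du+\frac8\pi\,\Re\int_0^1S(u)\ov{R(u)}\,du+\frac4\pi\int_0^1|R(u)|^2\,du .
\end{align*}
For small $\delta$, the last two integrals are $O(\log^2(\delta^{-1}))$ and $O(1)$ respectively.
\end{theo}

The argument differs from that of \cite{DN24} in four places.

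(i) \emph{No mean value theorem is needed.} In \cite{DN24} the remainders are treated by the Cauchy--Schwarz inequality and the estimate $\int_0^1|S|^2\ll\delta^{-1}\log^4(\delta^{-1})$, quoted from \cite{Tit86}. That estimate amounts to the sharp upper bound for the fourth moment of $\zeta$. We observe instead that each of $R_1,\dots,R_4$ has a variable that occurs in exactly one factor $S$, which oscillates, and one factor $R$, which does not. Integrating by parts in this variable handles all four at once. With $\ell=\log(\delta^{-1})$, the results compare as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & R_1&R_2&R_3&R_4&R_5\\ \hline
\text{\cite{DN24}}&\delta^{-1}\ell^{9/2}&\delta^{-1}\ell^4&\delta^{-1/2}\ell^{5/2}&\delta^{-1/2}\ell^2&1\\
\text{Theorem \ref{sixth}}&\delta^{-1}\ell^3&\delta^{-1}\ell^3&\ell^2&\ell^2&1
\end{array}
\]

(ii) \emph{No period function is needed.} In \cite{DN24}, $A$ is first written in terms of the Eisenstein series at $z$ and at $-1/z$, and one of the two is then eliminated. We go directly to $A(z)+A(-z)$, whose Mellin integral already contains the factor from the functional equation of $\zeta$.

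(iii) \emph{No convolution is continued analytically.} We put the factor $e^{(\pi-\delta)t}$ into the weight before taking its Fourier transform. Theorem \ref{general} is then the convolution theorem on the real line.

(iv) \emph{The sixth moment needs no surface measure.} A binomial expansion takes the place of the dissection of $\{uvw=1\}$ into six pieces, and Theorem \ref{general} is not used for Theorem \ref{sixth}.

\subsection{Previous works}

\subsubsection{Moments of $\zeta$}
The asymptotics of the second and fourth moments are due to Hardy and Littlewood \cite{HL18} and to Ingham \cite{Ing26}. Keating and Snaith \cite{KS00} conjectured those of all higher moments. Titchmarsh \cite{Tit28} connected the first two exponentially weighted moments with $S_0$, and Theorem \ref{sixth} is the next case. The only earlier proof of it that we know is the one in \cite{DN24}.

\subsubsection{The function $A$ and the origin of the tools}
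The function $A$ was introduced by Darses and Hillion \cite{DH21}; see \cite{DH26} for a survey and \cite{DRR25} for Dirichlet $L$-functions. The integral formula of Lemma \ref{mellin} goes back to Ramanujan \cite{Ram15}, and we derive it by the same Fubini computation as \cite{DN24}. The idea of taking convolution powers of this formula, and the splitting into $S+R$, also belong to \cite{DN24}.

The identity of Lemma \ref{reflection} is deduced in \cite{DN24} from a lemma of Bettin and Conrey \cite{BC13b}. It is an Eisenstein counterpart of the relation by which Lewis and Zagier \cite{LZ01} recover a periodic function from its period function. The contour shift in our proof is classical; see \cite[\S7.15]{Tit86} and \cite{BC13a,BC13b}. The device used in Lemma \ref{fold}, that powers of a function with one-sided spectrum have integral zero, comes from the work of M.~Riesz on conjugate functions \cite{Rie28}.

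\subsection{Notation and classical formulas}

Powers and logarithms take their principal values, and $\int_{(\sigma)}$ is the integral upwards along $\Re s=\sigma$. Implied constants depend only on the parameters shown as subscripts. We write $\FF f(t)=\int_\RR f(x)e^{-ixt}dx$, and $f^{k\star}$ for the convolution of $k$ copies of $f$.

We use Fourier and Mellin inversion, Plancherel's theorem, the reflection formula and Stirling's formula for $\Gamma$, and the polynomial growth of $\zeta$ in vertical strips. We also use the following formulas (see \cite[Chapter II]{Tit86}):
\begin{gather}
\int_0^\infty\phi(x)x^{s-1}dx=\Gamma(s)\zeta(s),\qquad 0<\Re s<1,\label{phi}\\
\zeta(s)=2(2\pi)^{s-1}\sin(\pi s/2)\,\Gamma(1-s)\zeta(1-s),\label{fe}\\
\zeta(1+\varepsilon)=\varepsilon^{-1}+\gamma+O(\varepsilon),\qquad\Gamma(1+\varepsilon)=1-\gamma\varepsilon+O(\varepsilon^2),\qquad\varepsilon\to0,\label{laurent}\\
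e^{-\lambda}=\frac1{2\pi i}\int_{(2)}\Gamma(s)\lambda^{-s}ds,\qquad\Re\lambda>0.\label{cahen}
\end{gather}

\subsection{Outline}
Section \ref{sectionA} establishes two identities for $A$ and proves Theorem \ref{general}. Section \ref{sectionM} proves Theorems \ref{lower} and \ref{sixth}.

\section{The function $A$ and the $k$-fold convolution}\label{sectionA}

\subsection{Transforms and analytic continuation of $A$}

Put
\[
Q(s)=\Gamma(s)\zeta(s)\,\Gamma(1-s)\zeta(1-s)=\frac{\pi\,\zeta(s)\zeta(1-s)}{\sin\pi s}.
\]

\begin{lemm}\label{mellin}
The function $A$ extends holomorphically to $\CC'$. For $0<\sigma<1$ and $z\in\CC'$,
\begin{equation}\label{ramanujan}
A(z)=\frac1{2\pi i}\int_{(\sigma)}Q(s)z^{s-1}ds .
\end{equation}
If $|\arg z|\le\theta<\pi$, then
\begin{equation}\label{boundA}
|A(z)|+|zA'(z)|\ll_{\sigma,\theta}|z|^{\sigma-1}.
\end{equation}
\end{lemm}

\begin{proof}
For $z$ in a compact subset $K$ of $\{\Re z>0\}$ and $x>0$, we have $\phi(xz)\ll_K\min(1,1/x)$. Hence $A$ is holomorphic for $\Re z>0$. For $0<\Re s<1$, Fubini's theorem, the substitution $y=xu$ and \eqref{phi} give
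\[
\int_0^\infty A(u)u^{-s}du=\int_0^\infty\phi(x)x^{s-1}dx\int_0^\infty\phi(y)y^{-s}dy=Q(s),
\]
all integrals being absolutely convergent. For $s=\sigma+it$ and $|\arg z|\le\theta$, we have
\[
Q(s)z^{s-1}\ll_\sigma|z|^{\sigma-1}(1+|t|)^{O(1)}e^{-(\pi-\theta)|t|}.
\]
So Mellin inversion gives \eqref{ramanujan} for $z>0$, and the right side of \eqref{ramanujan} is holomorphic on $\CC'$. The same bound gives \eqref{boundA}, since $z\frac{d}{dz}$ only multiplies the integrand by $s-1$.
\end{proof}

For $0<\delta<\pi$, define
\[
w(t)=\left|\zeta\left(\frac12+it\right)\right|^2\frac{e^{(\pi-\delta)t}}{\cosh\pi t},\qquad F(u)=A(-ue^{i\delta}),\qquad c=\frac{e^{i\frac{\delta-\pi}2}}{\pi}=-\frac{i}{\pi}e^{i\frac\delta2},
\]
so that $M_{2k}(\delta)=\int_\RR w^k$. Since $Q(\frac12+it)=\pi|\zeta(\frac12+it)|^2/\cosh\pi t$, formula \eqref{ramanujan} with $\sigma=\frac12$ and $z=e^{x-i(\pi-\delta)}$ reads
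\begin{equation}\label{deff}
f(x):=c\,e^{x/2}F(e^x)=\frac1{2\pi}\int_\RR w(t)e^{ixt}dt,\qquad x\in\RR .
\end{equation}
By \eqref{boundA} with $\sigma=\frac14$ and $\sigma=\frac34$, we have $f(x)\ll_\delta e^{-|x|/4}$. Thus $f$ is bounded, continuous and integrable, and $w=\FF f$.

\subsection{A functional equation for $A$}

\begin{lemm}\label{reflection}
Let $\Im z>0$ and $\lambda=2\pi i/z$. Then
\[
A(z)+A(-z)=\lambda\sum_{n\ge1}d(n)e^{-n\lambda}+\log\lambda-\gamma .
\]
\end{lemm}

\begin{proof}
We have $|\arg\lambda|<\pi/2$ and $\log(\pm z)=\log2\pi-\log\lambda\pm i\pi/2$. Therefore
\[
z^{s-1}+(-z)^{s-1}=2(2\pi)^{s-1}\sin(\pi s/2)\,\lambda^{1-s},
\]
and \eqref{ramanujan} and \eqref{fe} give
\[
A(z)+A(-z)=\frac1{2\pi i}\int_{(1/2)}\Gamma(s)\zeta(s)^2\lambda^{1-s}ds .
\]
The integrand decays exponentially by Stirling's formula, so we may move the line to $\Re s=2$. There $\zeta(s)^2=\sum d(n)n^{-s}$, and termwise integration with \eqref{cahen} gives $\lambda\sum d(n)e^{-n\lambda}$. From this we must subtract the residue at $s=1$, which is $\gamma-\log\lambda$ by \eqref{laurent}.
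\end{proof}

\subsection{Proof of Theorem \ref{general}}

The function $f^{k\star}$ is continuous and integrable, and its Fourier transform $w^k$ is integrable. Fourier inversion at $0$ gives $M_{2k}(\delta)=2\pi f^{k\star}(0)$. With $u_j=e^{x_j}$ we have $cF(u_j)\,du_j=e^{x_j/2}f(x_j)\,dx_j$, so
\[
\frac{c^k}\varepsilon\int_{1\le u_1\cdots u_k\le1+\varepsilon}\ \prod_{j=1}^kF(u_j)\,du_j
=\frac1\varepsilon\int_0^{\log(1+\varepsilon)}e^{x/2}f^{k\star}(x)\,dx\ \xrightarrow[\varepsilon\to0^+]{}\ f^{k\star}(0).
\]
The constant in the theorem is $2\pi c^k$, and the result follows. \qed

\section{Proof of the formulas for $k=1,2,3$}\label{sectionM}

From now on $0<\delta<\pi/2$. Put $\lambda=\lambda(u)=2\pi ie^{-i\delta}/u$. The definitions of $S$ and $R$ become
\begin{equation}\label{SR}
S(u)=\lambda\sum_{n\ge1}d(n)e^{-n\lambda},\qquad R(u)=\log\lambda-\gamma-A(ue^{i\delta}),
\end{equation}
and Lemma \ref{reflection} at $z=ue^{i\delta}$ says that
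\[
F=S+R.
\]
Since $\ov{S_0(z)}=S_0(-\bar z)$, we also have
\begin{equation}\label{Sbar}
\ov{S(1/u)}=-2\pi i\,e^{i\delta}u\,S_0(e^{i\delta}u).
\end{equation}

\subsection{Reduction to the interval $(0,1)$, and an integration by parts}

\begin{lemm}\label{fold}
We have
\[
M_4(\delta)=\frac4\pi\int_0^1|F(u)|^2du,\qquad
M_6(\delta)=-\frac{12}{\pi^2}\,\Re\left(ie^{i\frac\delta2}\int_0^1\!\!\int_0^1F(u)F(v)\ov{F(uv)}\,du\,dv\right).
\]
\end{lemm}

\begin{proof}
Let $g=f\mathbf 1_{(-\infty,0)}$ and $h=\FF g\in L^2\cap L^\infty$. As $w$ is real, \eqref{deff} gives $f(-x)=\ov{f(x)}$, and so $w=h+\bar h$. For $k\ge2$, the function $g^{k\star}$ is continuous, integrable and zero on $(0,\infty)$. Hence $\int h^k=2\pi g^{k\star}(0)=0$. Expanding $(h+\bar h)^k$ and applying Plancherel's theorem, we get
\begin{align*}
M_4(\delta)&=2\int_\RR|h|^2=4\pi\int_{-\infty}^0|f(x)|^2dx,\\
M_6(\delta)&=6\,\Re\int_\RR h^2\bar h=12\pi\,\Re\int_\RR(g\star g)\,\bar g=12\pi\,\Re\int_{-\infty}^0\int_{-\infty}^0f(x)f(y)\ov{f(x+y)}\,dx\,dy .
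\end{align*}
Now insert $f(x)=ce^{x/2}F(e^x)$ and put $u=e^x$, $v=e^y$. The constants follow from $|c|^2=\pi^{-2}$ and $c^2\bar c=-i\pi^{-3}e^{i\delta/2}$.
\end{proof}

All the remainders are controlled by the next lemma. Put $\eta=\pi\sin\delta$ and
\[
L=\sum_{m\ge1}\frac{e^{-\eta m}}m=-\log(1-e^{-\eta}),
\]
so that $L\sim\log(\delta^{-1})$ as $\delta\to0^+$.

\begin{lemm}\label{parts}
For $u,a,b\in(0,1]$, we have $R(u)\ll u^{-1/4}$, $S(u)\ll\delta^{-1}L$, and
\[
I(a,b):=\int_0^1S(av)\ov{R(bv)}\,dv\ \ll\ L^2b^{-1/4}.
\]
\end{lemm}

\begin{proof}
By \eqref{SR}, and \eqref{boundA} with $\sigma=\frac34$ and $\theta=\frac\pi2$,
\begin{equation}\label{boundR}
|R(u)|+|uR'(u)|\ll u^{-1/4}.
\end{equation}
Next, $\Re\lambda=|\lambda|\sin\delta\ge2\eta$. The inequality $e^x-1\ge xe^{x/2}$, valid for $x\ge0$, gives
\[
|S(u)|\le|\lambda|\sum_{m,n\ge1}e^{-mn\Re\lambda}=\sum_{m\ge1}\frac{|\lambda|}{e^{m\Re\lambda}-1}\le\frac{L}{\sin\delta}.
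\]
Finally, $u\lambda'(u)=-\lambda(u)$, so termwise differentiation shows that
\[
S(u)=uP'(u),\qquad\text{where}\quad P(u)=\sum_{n\ge1}\frac{d(n)}ne^{-n\lambda}.
\]
Since $2mn\ge m+n$,
\[
|P(u)|\le\sum_{m,n\ge1}\frac{e^{-2\eta mn}}{mn}\le L^2 .
\]
Write $S(av)=v\frac{d}{dv}P(av)$ and integrate by parts. The boundary term at $v=0$ vanishes by \eqref{boundR}, and we obtain
\[
I(a,b)=P(a)\ov{R(b)}-\int_0^1P(av)\,\ov{\bigl(R(bv)+bvR'(bv)\bigr)}\,dv\ \ll\ L^2b^{-1/4}. \qedhere
\]
\end{proof}

\subsection{The cases $k=1$ and $k=2$}

By \eqref{deff}, the real number $M_2(\delta)$ equals $2\pi\ov{f(0)}=2ie^{-i\delta/2}\bigl(\ov{S(1)}+\ov{R(1)}\bigr)$. With \eqref{Sbar}, this is the first formula of Theorem \ref{lower}. For the second, expand $|F|^2=|S+R|^2$ in Lemma \ref{fold}, and note that $\int_0^1|S|^2=4\pi^2\int_1^\infty|S_0(e^{i\delta}u)|^2du$ by \eqref{Sbar}. The other two integrals are $I(1,1)\ll L^2$ and $\int_0^1|R|^2\ll1$. \qed

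\subsection{The case $k=3$}

Insert $F=S+R$ in the formula for $M_6(\delta)$ in Lemma \ref{fold}. Each of the eight products is $O_\delta((uv)^{-1/2})$ by Lemma \ref{parts}, hence integrable. By the symmetry $u\leftrightarrow v$, the integrals of the seven products containing $R$ add up to $R_1+\dots+R_5$. In the remaining one, replace $u,v$ by $1/u,1/v$ and use \eqref{Sbar}:
\[
\int_0^1\!\!\int_0^1S(u)S(v)\ov{S(uv)}\,du\,dv=8\pi^3ie^{-i\delta}\,\ov J,\qquad
J=\int_1^\infty\!\!\int_1^\infty S_0(e^{i\delta}u)S_0(e^{i\delta}v)S_0(-e^{-i\delta}uv)\,du\,dv .
\]
Its contribution to $M_6(\delta)$ is $96\pi\,\Re(e^{-i\delta/2}\ov J)=96\pi\,\Re(e^{i\delta/2}J)$. This proves the identity of Theorem \ref{sixth}.

For the estimates, integrate first in $v$ and apply Lemma \ref{parts}:
\begin{align*}
R_1&=2\int_0^1S(u)\,\ov{I(u,1)}\,du\ll\delta^{-1}L^3, & R_2&=\int_0^1S(u)\,I(1,u)\,du\ll\delta^{-1}L^3,\\
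R_3&=\int_0^1R(u)\,\ov{I(u,1)}\,du\ll L^2, & R_4&=2\int_0^1R(u)\,I(1,u)\,du\ll L^2 .
\end{align*}
Lastly, $R_5\ll\int_0^1\int_0^1(uv)^{-1/2}du\,dv=4$. Theorem \ref{sixth} is proved. \qed

\begin{rema}
If the fourth moment is allowed as an input, the whole remainder is smaller than $\delta^{-1}$ by a power of $\delta$. Indeed, Ingham's bound $\int_0^T|\zeta(\frac12+it)|^4dt\ll T\log^4T$ for $T\ge2$ \cite{Ing26} gives $M_4(\delta)\ll\delta^{-1}L^4$ for small $\delta$. Since $S=F-R$, Lemmas \ref{fold} and \ref{parts} then give $\int_0^1|S|^2\ll\delta^{-1}L^4$. By the formulas above and the Cauchy--Schwarz inequality,
\[
|R_1|+|R_2|\ll L^2\int_0^1|S(u)|u^{-1/4}du\ll\delta^{-1/2}L^4 .
\]
Consequently $M_6(\delta)=96\pi\,\Re(e^{i\delta/2}J)+O\bigl(\delta^{-1/2}\log^4(\delta^{-1})\bigr)$ as $\delta\to0^+$.
\end{rema}

\end{document}
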